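\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Linkage, secant lines and the uniruledness of $\overline{\mathcal{M}}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Agostini and Barros that $\mbar_{12,6}$, $\mbar_{12,7}$, $\mbar_{13,4}$ and $\mbar_{14,3}$ are uniruled. A single construction by linkage produces a unirational subvariety through the general point of each space. No divisor classes on moduli, analysis of singular fibers or computer calculations are needed. The construction also shows that $\mbar_{14,3}$ is unirational.
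\end{abstract}

\maketitle

\section{Introduction}

For a fixed genus, one would like to know how many points can be marked before $\mbar_{g,n}$ ceases to be covered by rational curves. In genus $12$, $13$ and $14$, unirationality results are found in \cite{CR,V,BV,BCF,KT}. Benzo \cite{Be} obtained uniruledness from pencils on surfaces, and Agostini and Barros \cite{AB} enlarged the range in all three genera. The table collects these results.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
\rule{0pt}{2.6ex} & $\mbar_{12,n}$ & $\mbar_{13,n}$ & $\mbar_{14,n}$\\ \hline
Unirational \cite{BV,KT} & $n\leq 4$ & $n\leq 3$ & $n\leq 2$\\ \hline
Uniruled \cite{BV,Be} & $n\leq 5$ & $n\leq 3$ & $n\leq 2$\\ \hline
Uniruled \cite{AB} & $n\leq 7$ & $n\leq 4$ & $n\leq 3$\\ \hline
\end{tabular}
\end{table}

Our purpose is to prove the four cases added in the last row by a direct construction. We work over $\cc$.

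\begin{theorem}[Agostini--Barros]\label{thm:main}
If $(g,n)$ is one of $(12,6)$, $(12,7)$, $(13,4)$, $(14,3)$, then $\mbar_{g,n}$ is uniruled.
\end{theorem}

The proof in \cite{AB} finds curves of negative canonical degree and concludes by \cite{BDPP}, a route also taken in the recent work \cite{FV} on $\mbar_{16}$. To compute the degree one has to control every singular member of a pencil. In genus $13$ and $14$ this is done by degenerating to a reducible surface, proving a smoothing theorem for pencils, and checking the limit pencil with Macaulay2. Genus $12$ has a separate proof, on the boundary of the moduli space, based on Mukai's theorem on K3 surfaces of genus $11$.

We will need none of these steps, since our rational curves are explicit and only their points corresponding to smooth curves matter. In genus $14$ we get a stronger conclusion, which to our knowledge is new.

\begin{theorem}\label{thm:unirational}
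The variety $\mbar_{14,3}$ is unirational.
\end{theorem}

The idea is to move the curve in projective space rather than on a surface. Embed $C$ as a component of the intersection of two quintics in $\pp^3$, or of five quadrics in $\pp^6$, and choose a divisor $Z\in|\omega_C(-1)|$. Linkage turns $Z$ into one more form of the same degree. Together the forms define a map $\pp^r\dashrightarrow\pp^{r-1}$ which has $C$ as a fiber, and whose fibers all pass through the points of $Z$. These points serve as fixed markings. One further marking is parameterized by $\pp^r$ itself. In the case of quadrics we can even add two, because
\[
Q(v+w)=Q(v-w)
\]
is a \emph{linear} condition on $w$ when $Q$ is a quadratic form. Geometrically, two points of a fiber can slide along their secant line while staying in a common fiber. In genus $12$, $13$, $14$ the divisor $Z$ can be made to contain $5$, $3$, $1$ general points. This gives $5+2$, $3+1$, $1+2$ markings, exactly as in Theorem~\ref{thm:main}.

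Besides textbook material, the proof of Theorem~\ref{thm:main} quotes only the existence of three projective models, due to Verra \cite{V} in genus $12$ and $14$ and to Chang and Ran \cite{CR} in genus $13$. The models in genus $13$ and $14$ are also the starting point of \cite{AB}, and the one in genus $12$ is that used in \cite{Be}.

Several of the ideas have earlier sources. Moving $C$ while fixing the linked curve is Verra's method, applied to pointed curves in \cite{BV,BCF,KT}. Placing markings on a divisor of $|\omega_C(-1)|$ is due to Benzo. Gaining a marking from a family with rational total space is how Agostini and Barros treat hyperelliptic curves. The relation between conjugate points and secant lines for a system of quadrics is classical, and underlies the Reye congruence \cite{Co}. What we add is the combination of the first three ideas in one family, and the use of the fourth to parameterize its fiber square.

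Section~\ref{sec:construction} contains the construction. We deduce Theorem~\ref{thm:main} from it in Section~\ref{sec:genera}, and Theorem~\ref{thm:unirational} in Section~\ref{sec:unirational}.

\section{A general construction}\label{sec:construction}

Let $(r,m)$ be $(3,5)$ or $(6,2)$. We consider smooth irreducible curves $C\subset\pp^r$ of genus $g\geq2$ with the following property:

\begin{itemize}
\item[$(\star)$] $C$ lies on a one-dimensional scheme $X$ defined by $r-1$ forms $F_1,\dots,F_{r-1}$ of degree $m$, and $2\deg C>m^{r-1}$.
\end{itemize}

By B\'ezout's theorem $C$ has multiplicity one in $X$, so the schemes $X$ and $C$ agree near a general point of $C$. We assume nothing about the rest of $X$. For both values of $(r,m)$, adjunction gives $\omega_X\cong\cO_X(m+1)$.

Let $\cJ=\mathcal{H}om_{\cO_X}(\cO_C,\cO_X)\subset\cO_X$ be the annihilator of the ideal of $C$, that is, the ideal of the linked curve. We use two standard facts about it, see \cite{PS} and \cite[Section 2.3]{BH}.

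\begin{itemize}
\item[(a)] Duality gives $\cJ\otimes\omega_X\cong\omega_C$. Thus $\cJ$ is a line bundle on $C$, and $\cJ(m)\cong\omega_C(-1)$.
\item[(b)] Near a point of $C$, let $u$ and $f$ be column vectors of $r-1$ local equations in $\pp^r$ for $C$ and $X$ respectively, and write $f=Au$ with $A$ a square matrix. Then $\det A$ generates $\cJ$ there.
\end{itemize}

Fact (b) is the local form of (a): the map induced by $A$ between the Koszul complexes of $f$ and $u$ is $\det A$ in top degree.

Now let $Z\in|\omega_C(-1)|$. By (a), it is the divisor of a section of $\cJ(m)\subset\cO_X(m)$. As $X$ is a complete intersection curve, this section is the restriction of a form $F_0$ of degree $m$. Near a general point of $C$ we have $\cJ=\cO_X=\cO_C$, so $F_0$ does not vanish identically on $C$. Set
\[
\varphi=\left(\frac{F_1}{F_0},\dots,\frac{F_{r-1}}{F_0}\right)\colon\ \pp^r\setminus\{F_0=0\}\longrightarrow\af^{r-1},
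\]
and let $\cC\subset\pp^r\times\af^{r-1}$ be the closure of the graph of $\varphi$. It is a rational variety of dimension $r$, and it contains $C\times\{0\}$.

\begin{lemma}\label{lem:family}
Over an open neighborhood $U$ of $0$, the projection $\cC\to\af^{r-1}$ restricts to a smooth family $\cC_U\to U$ of connected projective curves, with fiber $C$ over $0$. Every fiber contains every point of $Z$.
\end{lemma}

\begin{proof}
We work over a small neighborhood of a point $q\in\pp^r$. Dehomogenize the forms $F_i$ to functions $f_i$, let $f$ be the column vector $(f_1,\dots,f_{r-1})$, and let $t$ be the column vector of coordinates on $\af^{r-1}$. On the integral variety $\cC$ we have $f=f_0t$, and $f_0$ is not identically zero.

Suppose $q\notin C$. Then $\cJ_q=0$, so $f_0=b\cdot f$ for a vector $b$ of functions regular at $q$. Substituting $f=f_0t$ and cancelling $f_0$ gives $b\cdot t=1$ on $\cC$. Hence $(q,0)\notin\cC$.

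Suppose $q\in C$. By (b) we can write
\[
f=Au,\qquad f_0=s\det A+b\cdot f,
\]
where $s|_C$ is a local equation of $Z$. Denoting the adjugate matrix by $\adj(A)$, we get on $\cC$
\[
(1-b\cdot t)f_0=s\det A,\qquad (\det A)\,u=\adj(A)f=f_0\adj(A)\,t.
\]
Multiply the first identity by $u$, substitute the second and cancel $f_0$. The result is
\begin{equation}\label{eq:local}
(1-b\cdot t)\,u=s\adj(A)\,t.
\end{equation}
Let $Y$ be the scheme defined by these $r-1$ equations. For $t=0$ they reduce to the equations $u=0$ of the smooth curve $C$. By the Jacobian criterion, $Y\to\af^{r-1}$ is smooth of relative dimension one at $(q,0)$. So $Y$ is smooth of dimension $r$ at $(q,0)$, and it contains the $r$-dimensional germ of $\cC$ at that point. Therefore $\cC=Y$ near $(q,0)$.

This shows that the fiber of $\cC$ over $0$ is $C$, and that the projection is smooth along it. Being proper, the projection is smooth over a neighborhood $U$ of $0$. Its fibers over $U$ are connected because $C$ is.

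Finally, if $q$ is a point of $Z$, then $u(q)=0$ and $s(q)=0$, so $(q,t)$ satisfies \eqref{eq:local} for all $t$. Hence $(q,t)\in\cC$ for $t$ near $0$, and then for all $t$ since $\cC$ is closed.
\end{proof}

\begin{lemma}\label{lem:square}
If $(r,m)=(6,2)$, then $\cC_U\times_U\cC_U$ is unirational.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:family}, this variety is irreducible of dimension $7$. Consider the quadratic map $Q=(F_0,\dots,F_5)\colon\cc^7\to\cc^6$, and the symmetric bilinear map $B$ with $B(v,v)=Q(v)$. We have
\begin{equation}\label{eq:polar}
Q(v+w)-Q(v-w)=4B(v,w).
\end{equation}
Let $v_0\in\cc^7$ represent a general point of $C$. The differentials of $F_1,\dots,F_5$ at $v_0$ are independent, since $X$ is a smooth curve at $[v_0]$. By Euler's formula they vanish on the vector $v_0$, while the differential of $F_0$ does not. Hence $B(v_0,-)=\frac12\,dQ_{v_0}$ has rank $6$. It follows that
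\[
E=\{(v,w)\in\cc^7\times\cc^7 \mid \operatorname{rk}B(v,-)=6,\ B(v,w)=0\}
\]
is the total space of a line bundle over a nonempty open subset of $\cc^7$. So $E$ is a rational variety of dimension $8$.

On a neighborhood of $(v_0,0)$ in $E$ we have $F_0(v+w)\neq0$ and $t:=\varphi([v+w])\in U$. By \eqref{eq:polar}, also $\varphi([v-w])=t$. This neighborhood therefore maps to $\cC_U\times_U\cC_U$ by
\[
(v,w)\longmapsto\bigl([v+w],\,[v-w],\,t\bigr).
\]
If $(v',w')$ has the same image as $(v,w)$, then $v'+w'=\lambda(v+w)$ and $v'-w'=\mu(v-w)$ for some scalars $\lambda,\mu$. Applying $F_0$ gives $\lambda^2=\mu^2$. So the fibers have dimension at most one, and the map is dominant.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that a general $[C,p_1,\dots,p_k]\in\cM_{g,k}$ has an embedding $C\subset\pp^r$ satisfying $(\star)$, such that some $Z\in|\omega_C(-1)|$ contains $p_1,\dots,p_k$. Then $\mbar_{g,k+1}$ is uniruled. If $(r,m)=(6,2)$, then $\mbar_{g,k+2}$ is uniruled too.
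\end{proposition}

\begin{proof}
By Lemma~\ref{lem:family}, the points $p_i$ give disjoint constant sections of $\cC_U\to U$. Hence there is a moduli map
\[
\cC_U\dashrightarrow\mbar_{g,k+1},\qquad (x,t)\longmapsto[\cC_t,p_1,\dots,p_k,x],
\]
defined wherever $x$ differs from the $p_i$. The closure $R$ of its image is unirational. It contains $[C,p_1,\dots,p_k,x]$ for every $x\in C\setminus\{p_1,\dots,p_k\}$, so it has positive dimension and passes through a general point of $\mbar_{g,k+1}$. A general point of $R$ lies on a rational curve in $R$, and by specialization so does every point. Thus a rational curve passes through a general point of $\mbar_{g,k+1}$, which over $\cc$ is equivalent to uniruledness \cite[IV.1.3]{Ko}.

If $(r,m)=(6,2)$, then by Lemma~\ref{lem:square} the same argument applies to
\[
\cC_U\times_U\cC_U\dashrightarrow\mbar_{g,k+2},\qquad (x,y,t)\longmapsto[\cC_t,p_1,\dots,p_k,x,y].\qedhere
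\]
\end{proof}

\section{Pointed curves in genus $12$, $13$ and $14$}\label{sec:genera}

In each genus we state the known projective model and then apply Proposition~\ref{prop:criterion}. The three resulting propositions make up Theorem~\ref{thm:main}.

\subsection{Genus $12$}
We use the following result of Verra \cite{V}; see also \cite[Proof of Proposition 3.6]{Be} and \cite[Section 4]{KT}.

\begin{quote}\itshape
For a general $[C,p_1,\dots,p_5]\in\cM_{12,5}$, the line bundle $\omega_C(-p_1-\dots-p_5)$ embeds $C$ in $\pp^6$ as a curve of degree $17$ lying on a one-dimensional intersection of five quadrics.
\end{quote}

\begin{proposition}
Both $\mbar_{12,6}$ and $\mbar_{12,7}$ are uniruled.
\end{proposition}

\begin{proof}
Condition $(\star)$ holds because $2\cdot17>2^5$, and $p_1+\dots+p_5\in|\omega_C(-1)|$. Apply Proposition~\ref{prop:criterion} with $k=5$.
\end{proof}

\subsection{Genus $13$}
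Here the model is due to Chang and Ran \cite[Theorem 1]{CR}.

\begin{quote}\itshape
A general curve $C$ of genus $13$ embeds in $\pp^3$ as a curve of degree $13$ such that all the restriction maps $H^0(\cO_{\pp^3}(j))\to H^0(\cO_C(j))$ have maximal rank.
\end{quote}

We only need that this curve lies on no quartic, which follows from $h^0(\cO_{\pp^3}(4))=35<40=h^0(\cO_C(4))$. To accommodate three markings we vary the embedding, as in \cite[Theorem 3.2]{Be}.

\begin{lemma}\label{lem:13}
A general $[C,p_1,p_2,p_3]\in\cM_{13,3}$ has an embedding of degree $13$ in $\pp^3$, lying on no quartic, such that some $Z\in|\omega_C(-1)|$ contains $p_1,p_2,p_3$.
\end{lemma}

\begin{proof}
By the Brill--Noether theorem, $W^3_{13}(C)$ has pure dimension one and $W^4_{13}(C)$ is empty. So every $L\in W^3_{13}(C)$ has $h^0(L)=4$ and $h^0(\omega_C\otimes L^{-1})=3$. Call $L$ good if it is very ample and $\operatorname{Sym}^4H^0(L)\to H^0(L^{4})$ is injective. This is an open condition, and a good $L$ exists by the result above. Hence there is a component $W$ of $W^3_{13}(C)$ all but finitely many of whose points are good.

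Inside the symmetric product $C^{(11)}$, consider the projective threefold
\[
\Sigma=\{Z \mid \omega_C(-Z)\in W\},
\]
which is fibered in planes over $W$. For $p\in C$, the divisor $\{Z\mid p\in Z\}$ of $C^{(11)}$ is ample \cite[Chapter VII, \S2]{ACGH}. Three such divisors have a common point on $\Sigma$, so any three points of $C$ lie on some $Z\in\Sigma$. The $Z\in\Sigma$ for which $\omega_C(-Z)$ is not good form a set of dimension at most two, and each contains finitely many triples of points. So none of them contains a general triple.
\end{proof}

\begin{proposition}
The variety $\mbar_{13,4}$ is uniruled.
\end{proposition}

\begin{proof}
In the embedding of Lemma~\ref{lem:13} we have $h^0(\cI_C(5))\geq56-53=3$. Since $C$ lies on no surface of smaller degree, every quintic form vanishing on $C$ is irreducible. Two independent ones therefore define a curve. As $2\cdot13>5^2$, condition $(\star)$ holds. Apply Proposition~\ref{prop:criterion} with $k=3$.
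\end{proof}

\subsection{Genus $14$}
The last model is again Verra's \cite{V}; see also \cite[Section 4]{BV}.

\begin{quote}\itshape
A general curve $C$ of genus $14$ embeds in $\pp^6$ as a nondegenerate curve of degree $18$ lying on a one-dimensional intersection of five quadrics.
\end{quote}

\begin{proposition}
The variety $\mbar_{14,3}$ is uniruled.
\end{proposition}

\begin{proof}
Condition $(\star)$ holds because $2\cdot18>2^5$. Riemann--Roch gives $h^0(\omega_C(-1))=h^0(\cO_C(1))-5\geq2$, so every point of $C$ lies on a divisor of $|\omega_C(-1)|$. Apply Proposition~\ref{prop:criterion} with $k=1$.
\end{proof}

\section{Unirationality of $\mbar_{14,3}$}\label{sec:unirational}

For Theorem~\ref{thm:unirational} we repeat the proof of Lemma~\ref{lem:square} with parameters. This requires the full statement of Verra's theorem in genus $14$, see \cite{V} and \cite[Section 4]{BV}.

\begin{quote}\itshape
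There is a unirational variety $\mathcal{H}$ parameterizing smooth curves $D\subset\pp^6$ of degree $14$ and genus $8$, with $h^0(\cI_D(2))=7$, that has the following property. In the Grassmann bundle of pairs $(D,\Lambda)$, where $\Lambda\subset H^0(\cI_D(2))$ has dimension five, there is a dense open set $\mathcal{G}$ on which the base scheme of $\Lambda$ is $C\cup D$, with $C$ smooth, irreducible and nondegenerate of degree $18$ and genus $14$. The induced map $\mathcal{G}\to\cM_{14}$ is dominant.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:unirational}]
Let $\mathcal{T}$ be the variety of tuples $(D,\Lambda,p,x,y)$ with $(D,\Lambda)\in\mathcal{G}$ and $p,x,y\in C$. It is irreducible of dimension $\dim\mathcal{H}+10+3$ and dominates $\mbar_{14,3}$. We show that it is unirational.

For $D\in\mathcal{H}$ and $p\in\pp^6$, let $I_{D,p}$ be the space of quadratic forms vanishing on $D$ and at $p$. Let $\mathcal{E}$ be the set of $(D,p,v,w)\in\mathcal{H}\times\pp^6\times\cc^7\times\cc^7$ such that $\dim I_{D,p}=6$, and the differentials $dF_v$, for $F\in I_{D,p}$, span a space of dimension six and vanish on $w$. This is the total space of a line bundle over an open subset of $\mathcal{H}\times\pp^6\times\cc^7$.

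To find a point of $\mathcal{E}$, fix $(D_0,\Lambda_0)\in\mathcal{G}$, with linked curve $C_0$. The forms $F_0$ attached in Section~\ref{sec:construction} to the divisors $Z\in|\omega_{C_0}(-1)|$ vanish on $D_0$ but not on $C_0$. Hence $\dim I_{D_0,p_0}=6$ for a general $p_0\in C_0$. Taking $Z$ through $p_0$, we get $I_{D_0,p_0}=\Lambda_0\oplus\langle F_0\rangle$. If $v_0$ represents a general point of $C_0$, the rank computation in Lemma~\ref{lem:square} shows that $e_0=(D_0,p_0,v_0,0)\in\mathcal{E}$. Thus $\mathcal{E}$ is unirational of dimension $\dim\mathcal{H}+14$.

For $(D,p,v,w)\in\mathcal{E}$ and $F\in I_{D,p}$ we have $F(v+w)=F(v-w)$. Let $\Lambda\subset I_{D,p}$ be the subspace on which this common value is zero. At $e_0$ it is $\Lambda_0$. So near $e_0$ the pair $(D,\Lambda)$ lies in $\mathcal{G}$, and $p$, $[v+w]$, $[v-w]$ are base points of $\Lambda$ outside $D$. They therefore lie on $C$, and
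\[
(D,p,v,w)\longmapsto(D,\Lambda,p,[v+w],[v-w])
\]
maps a neighborhood of $e_0$ to $\mathcal{T}$. As in Lemma~\ref{lem:square}, the image determines $(v+w,v-w)$ up to scalars $(\lambda,\mu)$ with $\lambda^2=\mu^2$. The fibers have dimension at most one and $\dim\mathcal{E}=\dim\mathcal{T}+1$, so the map is dominant.
\end{proof}

\end{document}
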